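\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kf}{\kappa^{\operatorname{free}}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dd}{\,\mathrm{d}}

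\title[Limit theorems for $\epsilon$-independence]{Limit Theorems for $\epsilon$-Independence without Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the graphon central limit theorem of C\'ebron, Santos and Youssef to arbitrary laws and to all infinitely divisible limits. To every graphon we attach an analogue of the Bercovici--Pata map, and we show that sums of identically distributed $\epsilon$-independent variables converge whenever the classical sums do. Tightness and domains of attraction are exactly the classical ones. In particular, we obtain a necessary and sufficient condition for the central limit theorem. The full Bercovici--Pata equivalence for triangular arrays, however, is false: it fails for complete bipartite graphs. For non-identically distributed variables we prove a Lindeberg--Feller theorem and rates of convergence that are uniform over all graphs, and we show that the Berry--Esseen inequality does not hold in its classical form.
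\end{abstract}

\maketitle

\section{Introduction}

The notion of $\epsilon$-independence, due to M\l{}otkowski \cite{Ml}, mixes classical and free independence along a graph: adjacent variables commute and are independent, while non-adjacent variables are free. Its cumulant theory was worked out by Speicher and Wysocza\'nski \cite{SW}, and the associated products of operator algebras were studied by Caspers and Fima \cite{CF}.

For the complete and the edgeless graph, the limit theory of sums is fully understood. Bercovici and Pata \cite{BP} proved that, for any probability measures $\mu_n$, the free powers $\mu_n^{\boxplus n}$ converge if and only if the classical powers $\mu_n^{*n}$ do. Chistyakov and G\"otze \cite{CG} treated non-identically distributed summands, and Maejima and Sakuma \cite{MS} recently showed that the free Berry--Esseen inequality has the same form as the classical one.

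Much less is known for other graphs. C\'ebron, Santos and Youssef \cite{CSY} proved a central limit theorem along any sequence of graphs converging to a graphon, and later extended it to products \cite{CSY2}. Their method requires moments of all orders. Jekel, Oussi and Wysocza\'nski \cite{JOW} obtained limit theorems for arbitrary laws under mixtures of free, monotone and Boolean independence. They pointed out that it is unclear how to handle unbounded support under $\epsilon$-independence, for lack of an analytic theory of the convolution. Gilliers and Jekel \cite{GJ} list the same problem for the more general bigraph independence. In this paper we solve it for $\epsilon$-independence, and we also study the converse implications.

A graphon is a symmetric measurable function $w:[0,1]^2\to[0,1]$. For finite simple graphs $f$ and $g$, put
\[
\rho(f,w)=\int_{[0,1]^{V(f)}}\prod_{(u,v)\in E(f)}w(x_u,x_v)\dd x,
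\qquad
\rho(f,g)=\frac{|\Hom(f,g)|}{|V(g)|^{|V(f)|}}.
\]
We write $g_n\to w$ if $\rho(f,g_n)\to\rho(f,w)$ for all $f$. Every graphon is such a limit \cite{Lo}. Let $P(p)$ and $P_2(p)$ be the sets of partitions and pairings of $[p]$. The intersection graph $f_\pi$ of a partition $\pi$ has the blocks as vertices and the crossing pairs of blocks as edges.

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $g$ be a simple graph on $[n]$. Unital subalgebras $\A_1,\dots,\A_n$ are \emph{$g$-independent} if adjacent ones commute and if $\tau(x_1\cdots x_p)=0$ whenever the $x_j\in\A_{i_j}$ are centered and any two equal indices are separated by an index not adjacent to them. A \emph{random variable} is a self-adjoint operator affiliated with $\A$, and its law is $\PP(a\in B):=\tau(\one_B(a))$. Random variables are $g$-independent if the von Neumann algebras they generate are.

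Affiliated operators form a $*$-algebra, and graph products \cite{Ml,CF} provide $g$-independent copies of any given algebras. Their mixed moments determine the generated tracial von Neumann algebra. Hence the law of a sum of $g$-independent variables depends only on $g$ and on the laws of the summands. When these are all equal to $\mu$, we denote it by $\mu^{\boxplus g}$.

By \cite[Theorem 1.1]{CSY}, if $g_n\to w$ and the $a_k$ are $g_n$-independent copies of a centered variable with variance one and all moments finite, then $n^{-1/2}\sum_ka_k$ converges in moments to the symmetric law $\mu_w$ given by
\[
\int x^{2p}\dd\mu_w=\sum_{\pi\in P_2(2p)}\rho(f_\pi,w).
\]
Our main result is the following. We write $\Rightarrow$ for weak convergence, $\ID$ for the set of classically infinitely divisible laws, and $\kappa_p(\nu)$ for classical cumulants.

\begin{theorem}\label{thm:main}
For every graphon $w$ there is a map $\Lambda_w$ from $\ID$ to the probability measures on $\R$ with the following properties. Let $g_n\to w$ with $V(g_n)=[n]$, and let $(\mu_n)$ be any sequence of probability measures on $\R$.
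\begin{enumerate}
\item If $\mu_n^{*n}\Rightarrow\nu$, then $\mu_n^{\boxplus g_n}\Rightarrow\Lambda_w(\nu)$.
\item The sequence $(\mu_n^{\boxplus g_n})$ is tight if and only if $(\mu_n^{*n})$ is tight.
\item Suppose that $\mu_n^{\boxplus g_n}\Rightarrow\lambda$. Then $(\mu_n^{*n})$ converges in each of the following cases:
\begin{enumerate}
\item $\mu_n$ is the law of $(a-c_n)/b_n$ for a fixed variable $a$ and some $b_n>0$, $c_n\in\R$;
\item $\lambda=\Lambda_w(\nu)$, where $\nu\in\ID$ has all moments and is determined by them (the limit is then $\nu$);
\item $\mu_n^{\boxplus g_{\lfloor n/m\rfloor}}$ converges as $n\to\infty$ for every integer $m\ge1$.
\end{enumerate}
\end{enumerate}
Moreover, if $\nu\in\ID$ has all moments, then
\begin{equation}\label{eq:limitmoments}
\int x^p\dd\Lambda_w(\nu)=\sum_{\pi\in P(p)}\rho(f_\pi,w)\prod_{V\in\pi}\kappa_{|V|}(\nu).
\end{equation}
\end{theorem}

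Thus $\Lambda_1$ is the identity, $\Lambda_0$ is the Bercovici--Pata bijection onto the freely infinitely divisible laws, and $\Lambda_w$ sends the standard Gaussian law to $\mu_w$. Condition (c) is also necessary for the convergence of $(\mu_n^{*n})$; see \eqref{eq:partial}. Combining Theorem~\ref{thm:main} with the classical theory \cite[Chapter XVII]{Fe} gives the exact range of validity of the graphon central limit theorem.

\begin{corollary}
Let $g_n\to w$, and let $a_1,\dots,a_n$ be $g_n$-independent copies of a nonconstant random variable $a$.
\begin{enumerate}
\item $n^{-1/2}\sum_ka_k\Rightarrow\mu_w$ if and only if $a$ has mean zero and variance one.
\item There are $b_n>0$ and $c_n\in\R$ with $b_n^{-1}\sum_k(a_k-c_n)\Rightarrow\mu_w$ if and only if $x\mapsto\tau(a^2\one_{|a|\le x})$ is slowly varying at infinity.
\item The sums $b_n^{-1}\sum_k(a_k-c_n)$ converge if and only if their classical counterparts do, and the limit is then $\Lambda_w(\nu)$ for a stable or degenerate law $\nu$.
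\end{enumerate}
\end{corollary}

In view of \cite{BP}, one would expect part (3) of Theorem~\ref{thm:main} to hold with no extra condition. By parts (1) and (2), this is equivalent to the injectivity of $\Lambda_w$. It turns out to be false.

\begin{theorem}\label{thm:counter}
Let $g_n$ be the complete bipartite graph with parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and let $w$ be its limit. Then $\Lambda_w$ is not injective. Consequently, there are laws $\mu_n$ such that $(\mu_n^{\boxplus g_n})$ converges and $(\mu_n^{*n})$ does not.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses no analytic transform. Part (1) combines the moment computation of \cite{CSY} with truncation and a rank inequality, a device used in free probability in \cite{BV,BG}. The converses rest on three further ingredients: a symmetrization performed inside each vertex algebra, a Gram matrix estimate showing that large summands cannot cancel, and an inversion formula for $\Lambda_w$. We construct $\Lambda_w$ in Section~\ref{sec:map} and prove the two theorems in Sections~\ref{sec:proof} and~\ref{sec:counter}.

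We then turn to non-identically distributed variables. In Section~\ref{sec:noniid} we show that Lindeberg's condition is necessary and sufficient in the weighted central limit theorem of \cite[Section 4]{CSY}. In Section~\ref{sec:rate} we prove rates of convergence with constants independent of the graph. In Kolmogorov distance, the rate is $n^{-1/2}$ up to logarithms for bounded identically distributed variables and graphs of logarithmic clique number. For general graphs we show that the best exponent of the Lyapunov ratio lies in $[1/3,1/2]$, whereas it equals $1$ in the classical and free cases. We do not determine this exponent, nor the set of graphons for which $\Lambda_w$ is injective. Section~\ref{sec:examples} contains examples.

\section{The map $\Lambda_w$ and first properties}\label{sec:map}

\subsection{Preliminaries}
We write $\dK$ for the Kolmogorov distance between two laws, or between the laws of two variables. We use two standard inequalities \cite{FK,BV}: for random variables $x,y$ and a projection $p$,
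\begin{gather}
\PP(|x+y|>s+t)\le\PP(|x|>s)+\PP(|y|>t),\label{eq:tail}\\
pxp=pyp\quad\Longrightarrow\quad\dK(x,y)\le1-\tau(p).\label{eq:rank}
\end{gather}
Taking for $p$ the infimum of the projections $\one_{|a_k|\le M}$ gives
\begin{equation}\label{eq:trunc}
\dK\Big(\sum_ka_k,\ \sum_ka_k\one_{|a_k|\le M}\Big)\le\sum_k\PP(|a_k|>M).
\end{equation}

The next lemma is \cite[Theorem 5.2]{SW}. Here $\kf$ denotes free cumulants.

\begin{lemma}\label{lem:SW}
If $\A_1,\dots,\A_n$ are $g$-independent and $x_j\in\A_{i_j}$, then $\tau(x_1\cdots x_p)$ is the sum of $\kf_\pi(x_1,\dots,x_p)$ over those $\pi\in P(p)$ for which $j\mapsto i_j$ is constant on blocks and induces a homomorphism $f_\pi\to g$.
\end{lemma}

By truncation and H\"older's inequality, this extends to variables with all moments finite. For a sum $S=\sum_ka_k$ of such $g$-independent variables, it gives
\begin{equation}\label{eq:moments}
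\tau(S^p)=\sum_{\pi\in P(p)}\ \sum_{\phi\in\Hom(f_\pi,g)}\ \prod_{V\in\pi}\kf_{|V|}(a_{\phi(V)}).
\end{equation}
Suppose that the $a_k$ are centered, with variances $v_k$ and $v=\sum_kv_k$. Since $|\kf_r(a)|\le C_r\tau(|a|^r)$, we get
\begin{equation}\label{eq:rosenthal}
|\tau(S^p)|\le C_p\Big(1+\max_{2\le r\le p}\sum_k\tau(|a_k|^r)\Big)^p.
\end{equation}
For $p=4$, summing over ordered pairs of adjacent vertices,
\begin{equation}\label{eq:four}
\tau(S^4)=2v^2+\sum_{j\sim k}v_jv_k+\sum_k\big(\tau(a_k^4)-2v_k^2\big).
\end{equation}

Finally, we recall some classical facts \cite[Chapter 15]{Ka}. Let $\nu\in\ID$ have L\'evy measure $\Pi$. Call $M>0$ \emph{admissible} if $\Pi(\{-M,M\})=0$. Let $\nu_M\in\ID$ be obtained by removing the jumps larger than $M$, so that $\nu$ is the convolution of $\nu_M$ with the compound Poisson law of L\'evy measure $\Pi|_{\{|x|>M\}}$. For $p\ge3$ we have $\kappa_p(\nu_M)=\int_{|x|\le M}x^p\dd\Pi$. The law $\nu$ has all moments if and only if $\Pi|_{\{|x|>1\}}$ does, and then $\kappa_p(\nu_M)\to\kappa_p(\nu)$ as $M\to\infty$. If $k_n\to\infty$ and $\mu_n^{*k_n}\Rightarrow\nu$, then $\nu\in\ID$, and for admissible $M$ and all $p\ge1$,
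\begin{equation}\label{eq:classical}
k_n\,\mu_n(|x|>M)\to\Pi(|x|>M),\qquad
k_n\int_{|x|\le M}x^p\dd\mu_n\to\kappa_p(\nu_M).
\end{equation}

\subsection{Construction of $\Lambda_w$}
Since we will pass to subsequences, in this subsection $g_n$ has $k_n\to\infty$ vertices and $g_n\to w$.

\begin{lemma}\label{lem:mom}
Suppose that the $\mu_n$ have all moments and that $k_n\int x^p\dd\mu_n\to\kappa_p$ for every $p\ge1$, where $|\kappa_p|\le C^p$. Then $\mu_n^{\boxplus g_n}$ converges weakly to the unique law with moments $\sum_{\pi\in P(p)}\rho(f_\pi,w)\prod_{V\in\pi}\kappa_{|V|}$.
\end{lemma}

\begin{proof}
The $p$-th free cumulant is the $p$-th moment plus a combination of products of at least two moments. Hence $k_n\kf_p(\mu_n)\to\kappa_p$. By \eqref{eq:moments},
\[
\int x^p\dd\mu_n^{\boxplus g_n}=\sum_{\pi\in P(p)}\rho(f_\pi,g_n)\prod_{V\in\pi}k_n\kf_{|V|}(\mu_n),
\]
which has the stated limit. That limit is at most $(Cp)^p$ in absolute value, so Carleman's condition holds.
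\end{proof}

\begin{proposition}\label{prop:direct}
If $\mu_n^{*k_n}\Rightarrow\nu$, then $\mu_n^{\boxplus g_n}$ converges weakly to a law $\Lambda_w(\nu)$ that depends only on $w$ and $\nu$. The map $\Lambda_w$ is defined on all of $\ID$, fixes Dirac masses and commutes with increasing affine maps. It satisfies \eqref{eq:limitmoments} when $\nu$ has all moments, and for admissible $M$,
\begin{equation}\label{eq:approx}
\dK\big(\Lambda_w(\nu),\Lambda_w(\nu_M)\big)\le\Pi(|x|>M).
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be admissible and let $\mu_{n,M}$ be the image of $\mu_n$ under $x\mapsto x\one_{|x|\le M}$. By \eqref{eq:classical} and Lemma~\ref{lem:mom}, $\mu_{n,M}^{\boxplus g_n}$ converges to the law $\lambda_M$ whose moments are the right-hand side of \eqref{eq:limitmoments} for $\nu_M$. By \eqref{eq:trunc} and \eqref{eq:classical},
\[
\limsup_{n\to\infty}\dK\big(\mu_n^{\boxplus g_n},\mu_{n,M}^{\boxplus g_n}\big)\le\Pi(|x|>M),
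\]
and the right-hand side tends to $0$ as $M\to\infty$. The L\'evy metric is complete and dominated by $\dK$. So $(\mu_n^{\boxplus g_n})$ is a Cauchy sequence for it and has a weak limit $\lambda$. Since $\dK$ is weakly lower semicontinuous, $\dK(\lambda,\lambda_M)\le\Pi(|x|>M)$. Thus $\lambda=\lim_M\lambda_M$ depends only on $w$ and $\nu$.

The choice $\mu_n=\nu^{*1/k_n}$ shows that $\Lambda_w$ is defined on all of $\ID$. Applying the construction to $\nu_M$ gives $\Lambda_w(\nu_M)=\lambda_M$, whence \eqref{eq:approx}. If $\nu$ has all moments, then the moments of $\lambda_M$ converge to the right-hand side of \eqref{eq:limitmoments}, and uniform integrability gives \eqref{eq:limitmoments}. The remaining claims follow by taking constant summands, and by applying an affine map to each summand.
\end{proof}

\subsection{An inversion formula}
Although $\Lambda_w$ need not be injective, its values along a convolution semigroup determine that semigroup.

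\begin{proposition}\label{prop:inv}
For every $\nu\in\ID$, we have $\Lambda_w(\nu^{*1/m})^{*m}\Rightarrow\nu$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Let $M$ be admissible, $\alpha_m=\Lambda_w(\nu^{*1/m})$ and $\beta_m=\Lambda_w(\nu_M^{*1/m})$. The L\'evy measure of $\nu^{*1/m}$ is $\Pi/m$, so \eqref{eq:approx} gives
\[
\dK(\alpha_m^{*m},\beta_m^{*m})\le m\,\dK(\alpha_m,\beta_m)\le\Pi(|x|>M).
\]
In formula \eqref{eq:limitmoments} for $\beta_m$, a partition $\pi$ carries the factor $m^{-|\pi|}$. Hence $m\int x^p\dd\beta_m\to\kappa_p(\nu_M)$. Lemma~\ref{lem:mom} for complete graphs gives $\beta_m^{*m}\Rightarrow\nu_M$. It remains to let $M\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (1) and formula \eqref{eq:limitmoments} are contained in Proposition~\ref{prop:direct}. For the other parts we must recover information on the summands from their sum. In the next three statements, the graphs and the laws of the summands are arbitrary.

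For each vertex $k$, take a classical probability space $\Omega_k$ carrying $a_k$, a copy $a_k'$ of it and a uniform variable $u_k$ on $[0,1]$, all three independent. We work in the graph product of the algebras $L^\infty(\Omega_k)$ and set
\[
S=\sum_ka_k,\qquad\tilde a_k=a_k-a_k'.
\]

\begin{lemma}\label{lem:sym}
Let $A_k\subset\Omega_k$ be an event determined by $(|\tilde a_k|,u_k)$, and let $T=\sum_k\tilde a_k\one_{A_k}$. Then $\PP(|T|>2t)\le4\,\PP(|S|>t)$ for all $t>0$.
\end{lemma}

\begin{proof}
The sum $\tilde S=\sum_k\tilde a_k$ is the difference of two variables with the law of $S$. By \eqref{eq:tail}, $\PP(|\tilde S|>2t)\le2\PP(|S|>t)$. The variable $\tilde a_k(2\one_{A_k}-1)$ has the law of $\tilde a_k$, so the sum $\tilde S'$ of these variables has the law of $\tilde S$. Since $2T=\tilde S+\tilde S'$, a second use of \eqref{eq:tail} finishes the proof.
\end{proof}

The next lemma plays the role of L\'evy's maximal inequality.

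\begin{lemma}\label{lem:gram}
For every $M>0$,
\[
\min\Big\{\sum_k\PP(|\tilde a_k|>M),\ \frac1{16}\Big\}\le8\,\PP(|S|>M/5).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the left-hand side, and assume $\delta>0$. Choose $\theta\in(0,1]$ such that the indicators $p_k$ of the events $A_k=\{|\tilde a_k|>M,\ u_k\le\theta\}$ satisfy $\sum_k\tau(p_k)=\delta$. Let $T=\sum_k\tilde a_kp_k$.

Equip $M_n(\A)$ with the trace $\Tr X=\sum_k\tau(X_{kk})$. Let $W$ be the matrix with first row $(p_1,\dots,p_n)$ and all other rows zero. Put
\[
E=\operatorname{diag}(p_k),\qquad Y=\operatorname{diag}(\tilde a_kp_k),\qquad\Gamma=W^*W=(p_jp_k)_{j,k}.
\]
Then $WYW^*=T\oplus0$. By the polar decomposition of $W$, this operator has the same spectral distribution on $\R\setminus\{0\}$ as $Q=\Gamma^{1/2}Y\Gamma^{1/2}$.

We now work in the corner $EM_n(\A)E$, whose unit $E$ has trace $\delta$. There $Y$ has an inverse of norm at most $1/M$. Moreover,
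\[
\Tr\big((\Gamma-E)^2\big)=\sum_{j\ne k}\tau(p_jp_k)=\sum_{j\ne k}\tau(p_j)\tau(p_k)\le\delta^2.
\]
So the spectral projection $F\le E$ of $\Gamma$ for $[0,1/2)$ satisfies $\Tr F\le4\delta^2$. Let $\Gamma_1=\Gamma(E-F)+F\ge E/2$. The operator $Q_1=\Gamma_1^{1/2}Y\Gamma_1^{1/2}$ has an inverse of norm at most $2/M$, so it has no spectrum in $(-M/2,M/2)$.

The compressions of $Q$ and $Q_1$ by $E-F$ coincide. By \eqref{eq:rank} for the state $\delta^{-1}\Tr$, the spectral projection of $Q$ for $(-M/2,M/2)$ in the corner has trace at most $2\Tr F$. Therefore
\[
\PP(|T|\ge M/2)\ge\delta-8\delta^2\ge\delta/2,
\]
and Lemma~\ref{lem:sym} with $t=M/5$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:back}
Let $S_n=\sum_ka_{n,k}$ be a tight sequence of sums of $g_n$-independent variables.
\begin{enumerate}
\item We have $\sup_n\sum_k\PP(|\tilde a_{n,k}|>M)\to0$ as $M\to\infty$.
\item For every $M$, we have $\sup_n\sum_k\tau(\tilde a_{n,k}^2\one_{|\tilde a_{n,k}|\le M})<\infty$.
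\item If $S_n\Rightarrow\lambda$, then for every $M$ and every integer $p\ge1$,
\[
\limsup_{n\to\infty}\sum_k\tau\big(\tilde a_{n,k}^{2p}\one_{|\tilde a_{n,k}|\le M}\big)\le4^{p+1}\int x^{2p}\dd\lambda.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:gram}.

Fix $M$, and let $y_{n,k}=\tilde a_{n,k}\one_{|\tilde a_{n,k}|\le M}$, $T_n=\sum_ky_{n,k}$ and $v_n=\tau(T_n^2)=\sum_k\tau(y_{n,k}^2)$. By Lemma~\ref{lem:sym}, $(T_n)$ is tight. By \eqref{eq:four}, $\tau(T_n^4)\le3v_n^2+M^2v_n$. When $v_n\ge M^2$, the Paley--Zygmund inequality therefore gives $\PP(T_n^2\ge v_n/2)\ge1/16$. So $(v_n)$ is bounded, which is the second claim.

By \eqref{eq:rosenthal}, each moment of $T_n$ is then bounded in $n$. This provides the domination needed for the reverse Fatou lemma, and Lemma~\ref{lem:sym} yields
\[
\limsup_{n\to\infty}\tau(T_n^{2p})\le4\int_0^\infty2p\,t^{2p-1}\lambda(|x|\ge t/2)\dd t=4^{p+1}\int x^{2p}\dd\lambda.
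\]
The noncommutative Clarkson inequality \cite{FK} states that, for $r\ge2$,
\[
\|x+y\|_r^r+\|x-y\|_r^r\ge2\|x\|_r^r+2\|y\|_r^r.
\]
For $x=\sum_{k<j}y_{n,k}$ and $y=y_{n,j}$, the variables $x\pm y$ have the same law. By induction on $j$ we get $\tau(T_n^{2p})\ge\sum_k\tau(y_{n,k}^{2p})$, and the third claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (2). If $(\mu_n^{*n})$ is tight, then by Proposition~\ref{prop:direct} every subsequence of $(\mu_n^{\boxplus g_n})$ has a convergent subsequence, so it is tight.

Conversely, let $(\mu_n^{\boxplus g_n})$ be tight, and let $\tilde\mu_n$ be the symmetrization of $\mu_n$, that is, the law of $\tilde a_{n,k}$. By Chebyshev's inequality,
\[
\tilde\mu_n^{*n}(|x|>t)\le n\,\tilde\mu_n(|x|>M)+\frac n{t^2}\int_{|x|\le M}x^2\dd\tilde\mu_n.
\]
By Proposition~\ref{prop:back}, $(\tilde\mu_n^{*n})$ is tight. If $m_n$ is a median of $\mu_n^{*n}$, the classical symmetrization inequality shows that $(\mu_n^{*n}*\delta_{-m_n})$ is tight. By the implication already proved, applied to $\mu_n*\delta_{-m_n/n}$, the sequence $(\mu_n^{\boxplus g_n}*\delta_{-m_n})$ is tight. So $(m_n)$ is bounded, and $(\mu_n^{*n})$ is tight.

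We turn to (3). By (2) and Proposition~\ref{prop:direct}, the sequence $(\mu_n^{*n})$ is tight, and each of its limit points belongs to $\ID$ and is mapped to $\lambda$ by $\Lambda_w$. We must show that there is only one limit point.

\emph{Case (b).} Let $\nu'$ be a limit point, with L\'evy measure $\Pi'$. Along the corresponding subsequence, $\tilde\mu_n^{*n}$ converges to the symmetrization of $\nu'$. By \eqref{eq:classical} and Proposition~\ref{prop:back}(3), for $p\ge2$ and admissible $M$,
\[
2\int_{|x|\le M}x^{2p}\dd\Pi'\le4^{p+1}\int x^{2p}\dd\lambda<\infty.
\]
Hence $\nu'$ has all moments, and \eqref{eq:limitmoments} applies to both $\nu$ and $\nu'$. The one-block partition has coefficient $1$ in that formula, so the moments of $\lambda$ determine the cumulants recursively. Thus $\nu'$ has the same moments as $\nu$, and $\nu'=\nu$.

Applying this case to $\mu_n=(\nu')^{*1/n}$ and $\nu=\delta_c$, we see that $\Lambda_w(\nu')$ is a Dirac mass only if $\nu'$ is.

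\emph{Case (c).} Let $\mu_{n_j}^{*n_j}\Rightarrow\nu$. Fix $m$ and put $k_j=\lfloor n_j/m\rfloor$. Taking logarithms of characteristic functions gives $\mu_{n_j}^{*k_j}\Rightarrow\nu^{*1/m}$. By Proposition~\ref{prop:direct},
\begin{equation}\label{eq:partial}
\mu_{n_j}^{\boxplus g_{k_j}}\Rightarrow\Lambda_w(\nu^{*1/m}).
\end{equation}
Under (c), the right-hand side does not depend on the limit point $\nu$. By Proposition~\ref{prop:inv}, the limit point is unique.

\emph{Case (a).} If $\lambda$ is a Dirac mass, case (b) applies. Otherwise every limit point $\nu$ is nondegenerate, and so is every $\Lambda_w(\nu^{*1/m})$. We use the convergence of types theorem: if $\alpha_j\Rightarrow\alpha$ and $A_j\alpha_j\Rightarrow\beta$, with $A_j$ increasing affine maps and $\alpha,\beta$ nondegenerate, then $\beta$ is an increasing affine image of $\alpha$.

Under (a), the left-hand side of \eqref{eq:partial} is an increasing affine image of $\mu_{k_j}^{\boxplus g_{k_j}}$, which converges to $\lambda$. Hence $\Lambda_w(\nu^{*1/m})$ is an increasing affine image of $\lambda$ for every $m$. By Proposition~\ref{prop:inv}, there are increasing affine maps $B_m$ such that $B_m(\lambda^{*m})\Rightarrow\nu$ along the full sequence $m\to\infty$.

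The same holds for any other limit point $\nu'$, so $\nu'=A\nu$ for an increasing affine map $A$. Then $\lambda=\Lambda_w(A\nu)=A\lambda$. Since $\lambda$ is nondegenerate, $A$ is the identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Each side of the bipartite graph carries a free family, and the two sides are classically independent. By Proposition~\ref{prop:direct},
\[
\Lambda_w(\nu)=\Lambda_0(\nu^{*1/2})^{*2}.
\]
By \cite{BP}, $\Lambda_0$ is a bijection onto the freely infinitely divisible laws. The next proposition therefore gives $\nu_+\ne\nu_-$ with $\Lambda_w(\nu_+)=\Lambda_w(\nu_-)$. Theorem~\ref{thm:counter} follows by taking $\mu_n=\nu_+^{*1/n}$ for even $n$ and $\mu_n=\nu_-^{*1/n}$ for odd $n$.

\begin{proposition}
There are distinct freely infinitely divisible laws $\alpha_+$ and $\alpha_-$ such that $\alpha_+*\alpha_+=\alpha_-*\alpha_-$.
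\end{proposition}

For general laws, such examples are obtained by changing the sign of a piece of a characteristic function; compare \cite[Section XV.2]{Fe}. The difficulty is to keep free infinite divisibility.

\begin{proof}
For a bounded function $u$ on $[0,\infty)$, let $K_u(z)=-i\int_0^\infty e^{itz}u(t)\dd t$. The Cauchy transform $G_\alpha(z)=\int(z-x)^{-1}\dd\alpha(x)$ of a law $\alpha$ equals $K_{\chi_\alpha}(z)$ on $\C^+$, where $\chi_\alpha(t)=\int e^{-itx}\dd\alpha(x)$. We use the following consequence of \cite[Section 5]{BV}: for every bounded analytic function $\varphi$ on $\C^+$ with $\im\varphi\le0$, there is a freely infinitely divisible law $\alpha$ such that
\begin{equation}\label{eq:voic}
G_\alpha(z+\varphi(z))=1/z
\end{equation}
for all $z$ of large modulus in a cone around the positive imaginary axis.

Choose $u\in C_c^\infty((1,2))$ equal to $-1$ on an open interval $I$, and a nonzero $v\in C_c^\infty(I)$. The functions $K_u$ and $K_v$ are entire, and they decay faster than any power of $|z|$ in every half-plane $\{\im z>-A\}$. For real $\theta$, set
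\[
H(\zeta)=\zeta+\zeta^2K_u(\zeta),\qquad
m_\theta(\zeta)=\frac{\zeta}{1+\theta\zeta K_v(H(\zeta))}.
\]
On $U=\{\im\zeta>-2\}$ we have $|H(\zeta)-\zeta|\le c-1$ for some constant $c$. Hence $(1+|\zeta|^2)K_v(H(\zeta))$ is bounded on $U$. For small $|\theta|$, the function $m_\theta$ is thus analytic on $U$, with $|m_\theta(\zeta)-\zeta|\le1/2$.

By Rouch\'e's theorem, for each $z\in\C^+$ the equation $m_\theta(\zeta)=z$ has exactly one solution $\zeta=n_\theta(z)$ with $|\zeta-z|<1$, and $n_\theta$ is analytic. The function
\[
\varphi_\theta(z)=H(n_\theta(z))-z-ic
\]
is bounded and has nonpositive imaginary part. Let $\alpha_\theta$ be the associated law. Substituting $z=m_\theta(\zeta)$ in \eqref{eq:voic}, we get
\begin{equation}\label{eq:Gtheta}
G_{\alpha_\theta}(H(\zeta)-ic)=\frac1\zeta+\theta K_v(H(\zeta))
\end{equation}
whenever $|\zeta-iy|\le1$ and $y$ is large. Comparing with $\theta=0$ and continuing analytically gives $G_{\alpha_\theta}(z)=G_{\alpha_0}(z)+\theta K_v(z+ic)$ on $\C^+$. Equivalently,
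\begin{equation}\label{eq:chi}
\chi_{\alpha_\theta}(t)=\chi_{\alpha_0}(t)+\theta e^{-ct}v(t),\qquad t\ge0.
\end{equation}

We claim that $\chi_{\alpha_0}$ vanishes on $I$. Let $b>1$ be the minimum of the support of $u$, and let $z=iy$ with $y\to\infty$. On the unit disc around $z$, both $K_u$ and $K_u'$ are $O(e^{-by})$. By Rouch\'e's theorem this disc contains a point $\zeta$ with $H(\zeta)=z$, and $z-\zeta=\zeta^2K_u(\zeta)=O(y^2e^{-by})$. By \eqref{eq:Gtheta},
\[
G_{\alpha_0}(z-ic)=\frac1\zeta=\frac1z+\frac\zeta zK_u(\zeta)=\frac1z+K_u(z)+O(e^{-2y}).
\]
With $h(t)=e^{ct}\chi_{\alpha_0}(t)-1-u(t)$, this says that $\int_0^\infty e^{-ty}h(t)\dd t=O(e^{-2y})$. The integral over $[2,\infty)$ is also $O(e^{-2y})$. Hence
\[
\Phi(y)=\int_0^2e^{(2-t)y}h(t)\dd t
\]
is an entire function of exponential type that is bounded on the real and imaginary axes. By the Phragm\'en--Lindel\"of principle in each quadrant, $\Phi$ is constant. It tends to $0$ at $-\infty$, so $\Phi=0$ and $h=0$ on $[0,2]$. Since $u=-1$ on $I$, the claim follows.

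The two terms on the right of \eqref{eq:chi} therefore have product zero. So $\chi_{\alpha_\theta}^2=\chi_{\alpha_{-\theta}}^2$ on $[0,\infty)$, and on $\R$ by conjugation. We take $\alpha_\pm=\alpha_{\pm\theta}$ for a small $\theta\neq0$.
\end{proof}

\section{The non-i.i.d.\ case}\label{sec:noniid}

For a graph $g$ with vertex weights $\sigma_k^2$ of sum one, the weighted homomorphism density is
\[
\rho(f,(g,\sigma^2))=\sum_{\phi\in\Hom(f,g)}\prod_{v\in V(f)}\sigma_{\phi(v)}^2.
\]
Convergence of weighted graphs to a graphon is defined through these densities. The weighted central limit theorem of \cite[Section 4]{CSY} assumes $\tau(|a_k|^p)\le C_p\sigma_k^p$ for all $p$. The exact condition is the classical one.

\begin{theorem}\label{thm:LF}
For each $n$, let $(a_{n,k})_k$ be centered $g_n$-independent variables with variances $\sigma_{n,k}^2$. Assume that $\sum_k\sigma_{n,k}^2=1$, $\max_k\sigma_{n,k}\to0$ and $(g_n,\sigma_n^2)\to w$. Then $S_n=\sum_ka_{n,k}\Rightarrow\mu_w$ if and only if
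\begin{equation}\label{eq:lind}
\ell_n(t):=\sum_k\tau\big(a_{n,k}^2\one_{|a_{n,k}|>t}\big)\to0\qquad\text{for every }t>0.
\end{equation}
\end{theorem}

\begin{proof}
We drop the index $n$ from the summands. Given a level $M_n$, let
\[
b_k=a_k\one_{|a_k|\le M_n}-\tau(a_k\one_{|a_k|\le M_n}),\qquad v_k=\tau(b_k^2),\qquad S_n'=\sum_kb_k.
\]
Since the $a_k$ are centered, $v_k\le\sigma_k^2$ and
\begin{equation}\label{eq:loss}
\|S_n-S_n'\|_2^2=\sum_k\|a_k-b_k\|_2^2\le\ell_n(M_n)\le\sum_k(\sigma_k^2-v_k)\le2\ell_n(M_n).
\end{equation}

Assume \eqref{eq:lind}, and choose $M_n\to0$ with $\ell_n(M_n)\to0$. Apply \eqref{eq:moments} to $S_n'$. Partitions with a singleton contribute nothing. Those with a block of size at least three contribute $O(M_n)$, because $|b_k|\le2M_n$. By \eqref{eq:loss}, a pairing $\pi$ contributes $\rho(f_\pi,(g_n,\sigma_n^2))+o(1)$. Thus $S_n'$ converges to $\mu_w$ in moments, hence weakly. By \eqref{eq:loss}, $S_n\Rightarrow\mu_w$.

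Conversely, assume that $S_n\Rightarrow\mu_w$. We have $\PP(|a_k'|\le2)\ge3/4$. If $|a_k'|\le2$ and $4<|a_k|\le M$, then $|a_k|/2\le|\tilde a_k|\le M+2$. Hence
\[
\tau(a_k^6\one_{|a_k|\le M})\le2^8\sigma_k^2+2^7\tau(\tilde a_k^6\one_{|\tilde a_k|\le M+2}).
\]
By Proposition~\ref{prop:back}(3), the limit superior of the sum over $k$ is bounded independently of $M$. We can therefore choose $M_n\to\infty$ so slowly that $\sum_k\tau(b_k^6)$ stays bounded. As $\sum_kv_k\le1$, \eqref{eq:rosenthal} shows that $\tau(S_n'^6)$ is bounded.

By \eqref{eq:trunc}, truncation changes the law of the sum by at most $M_n^{-2}$ in Kolmogorov distance. Recentering shifts it by at most $M_n^{-1}$. So $S_n'\Rightarrow\mu_w$, and its second and fourth moments converge to those of $\mu_w$, namely $1$ and $2+\rho(K_2,w)$.

The second moment gives $\sum_k(\sigma_k^2-v_k)\to0$. It follows that $\sum_{j\sim k}v_jv_k\to\rho(K_2,w)$. Also $\sum_kv_k^2\le\max_k\sigma_k^2\to0$. The fourth moment and \eqref{eq:four} now give $\sum_k\tau(b_k^4)\to0$. Finally, either $|a_k-b_k|$ or $|b_k|$ is at least $|a_k|/2$ at each point, so by \eqref{eq:loss},
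\[
\ell_n(t)\le4\sum_k\|a_k-b_k\|_2^2+\frac{16}{t^2}\sum_k\tau(b_k^4)\to0.\qedhere
\]
\end{proof}

\section{Rate of convergence}\label{sec:rate}

Fix a graph $g$ on $[n]$, with clique number $\omega(g)$, and positive numbers $\sigma_k$ with $\sum_k\sigma_k^2=1$. Let $s_1,\dots,s_n$ be $g$-independent standard semicircular variables and $Z=\sum_k\sigma_ks_k$. By \eqref{eq:moments}, the law of $Z$ is exactly $\mu_w$ for the step graphon $w$ of the weighted graph $(g,\sigma^2)$. We measure the error against this law, so no assumption on the graph is needed. In this section $C$ denotes absolute constants.

\begin{theorem}\label{thm:rate}
Let $a_1,\dots,a_n$ be centered $g$-independent variables with variances $\sigma_k^2$. Let $S=\sum_ka_k$ and $L=\sum_k\tau(|a_k|^3)<\infty$. Then:
\begin{enumerate}
\item $|\tau(e^{itS})-\tau(e^{itZ})|\le L|t|^3/2$ for all $t\in\R$;
\item $\dK(S,Z)\le CL^{1/3}\log^{3/2}(e+1/L)$;
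\item if the $a_k$ are bounded and $\delta=\omega(g)\max_k\|a_k\|$, then $\dK(S,Z)\le C\delta\log^{5/2}(e+1/\delta)$.
\end{enumerate}
\end{theorem}

The Erd\H{o}s--R\'enyi graphs $G(n,q)$ with fixed $q<1$ have clique number $O(\log n)$ almost surely. For these graphs and normalized sums of copies of a bounded variable, (3) gives the rate $n^{-1/2}\log^{7/2}n$. The power $n^{-1/2}$ cannot be improved even in the free case \cite{CG}. In (2), no exponent above $1/2$ is possible; see Example~\ref{ex:star}.

\subsection{Regularity of $\mu_w$}
We use the trace monoid $\mathbb M$ generated by the letters $1,\dots,n$ with relations $jk=kj$ for $j\sim k$, as in \cite{STY}. Its elements form an orthonormal basis of $\ell^2(\mathbb M)$, and $\Omega$ denotes the empty word. Let $l_j$ and $r_j$ be the isometries of left and right multiplication by $j$. A word is left-divisible by $j$ exactly when it contains $j$ and the first $j$ is preceded only by neighbors of $j$.

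Every element is uniquely $j^mv$ with $v$ not left-divisible by $j$. Letting operators act on the exponent $m$ gives a representation $\iota_j$ of $B(\ell^2(\N_0))$ on $\ell^2(\mathbb M)$. This is the graph product construction of \cite{Ml,CF}, so the ranges of the $\iota_j$ are $g$-independent for the vector state of $\Omega$. In particular, we may take $s_j=l_j+l_j^*$. On the algebra generated by the $s_j$, this state is the trace $\tau$.

\begin{proposition}\label{prop:reg}
For every graphon $w$ and every $\eta>0$,
\[
\sup_{\im z\ge\eta}|G_{\mu_w}(z)|\le m(\eta):=C\log^{3/2}(e+1/\eta).
\]
\end{proposition}

The proof is a positive commutator argument in the spirit of Mourre \cite{Mo}. It is exact here thanks to the operator $B$ below, which is a weighted form of the M\"obius polynomial of Cartier and Foata \cite{CaFo}.

\begin{proof}
Each $\mu_w$ is a weak limit of laws of variables $Z$ as above, so it suffices to bound $G=G_Z$. We may assume $\eta\le1$.

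Let $p_j$ be the projection onto the words all of whose letters are neighbors of $j$, including the empty word. The operators $l_j$ and $r_k$ commute, and the description of left divisibility gives
\[
l_j^*r_k-r_kl_j^*=\delta_{jk}p_j.
\]
For a clique $K$, possibly empty, let $\sigma_K$, $r_K$ and $s_K$ be the products of the $\sigma_j$, $r_j$ and $s_j$ over $j\in K$. For $\theta>0$, put
\[
B=\sum_K(i\theta)^{|K|}\sigma_Kr_K,\qquad P=\sum_j\sigma_j^2p_j.
\]
The commutator $[s_j,r_K]$ equals $p_jr_{K\setminus\{j\}}$ if $j\in K$, and vanishes otherwise. Also $p_jr_{K'}=0$ unless $K'$ consists of neighbors of $j$. Therefore $[s_j,B]=i\theta\sigma_jp_jB$, and
\[
(z-Z+i\theta P)B=B(z-Z).
\]

Let $R=(z-Z)^{-1}$ and $\psi=BR\Omega$, so that $(z-Z+i\theta P)\psi=B\Omega$. Since $B^*\Omega=\Omega$, we have $\langle\psi,\Omega\rangle=G(z)$. Moreover, $P$ dominates the projection onto $\C\Omega$. Pairing the equation with $\psi$ and taking imaginary parts gives
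\begin{equation}\label{eq:mourre}
\theta|G(z)|^2\le\theta\langle P\psi,\psi\rangle\le|\langle B\Omega,\psi\rangle|=|\langle B^*B\Omega,R\Omega\rangle|.
\end{equation}

For cliques $K,K'$, we have $r_K\Omega=s_K\Omega$, and $r_{K'}^*r_K\Omega$ equals $r_{K\setminus K'}\Omega$ if $K'\subset K$ and $0$ otherwise. Hence $B^*B\Omega=\xi\Omega$, where
\[
\xi=\sum_K(i\theta)^{|K|}c_K\sigma_Ks_K,\qquad0\le c_K\le\prod_j(1+\theta^2\sigma_j^2)\le e^{\theta^2}.
\]
By Lemma~\ref{lem:SW}, the mixed moments of the $s_j$ are nonnegative and at most those of independent standard Gaussian variables $\gamma_j$. So for even $p$, using $\binom pk\le p^k/k!$,
\[
\|\xi\|_p^p\le e^{p\theta^2}\prod_j\mathbb E(1+\theta\sigma_j\gamma_j)^p\le e^{p\theta^2+p^2\theta^2/2}.
\]
Take $\theta=p^{-1/2}$, so that $\|\xi\|_p\le e$. For $\im z\ge\eta$, \eqref{eq:mourre} and H\"older's inequality give
\[
|G(z)|^2\le e\sqrt p\,\|R\|_{p/(p-1)}\le e\sqrt p\,\eta^{-1/p}\,\|R\|_1^{1-1/p}.
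\]

Let $N=\max\{1,\sup_{\im z\ge\eta}|G(z)|\}$, which is finite. For $y\ge\eta$,
\begin{equation}\label{eq:conc}
\PP(|Z-x|\le y)\le2y|G(x+iy)|\le2yN.
\end{equation}
A dyadic decomposition then gives $\|R\|_1\le CN\log(e+1/\eta)$. Let $p$ be the smallest even integer above $\log(e+1/\eta)$. We obtain $N^2\le CN\log^{3/2}(e+1/\eta)$, as required.
\end{proof}

We deduce a variant of the classical smoothing inequality.

\begin{lemma}\label{lem:smooth}
For every random variable $S$ and every $\eta>0$,
\[
\dK(S,Z)\le12\,\eta\,m(\eta)+\sup_{x\in\R}\int_\eta^\infty|G_S(x+iy)-G_Z(x+iy)|\dd y.
\]
\end{lemma}

\begin{proof}
Let $D$ be the distribution function of $S$ minus that of $Z$, let $\Delta=\sup|D|$, and let $D_y$ be the convolution of $D$ with the Cauchy density of scale $y$. Then $\partial_yD_y(x)=-\pi^{-1}\operatorname{Re}(G_S-G_Z)(x+iy)$, and $D_y(x)\to0$ as $y\to\infty$. So $\pi\sup|D_\eta|$ is at most the supremum in the statement.

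Suppose that $D(x_0)\ge\Delta-\varepsilon$. By monotonicity and \eqref{eq:conc}, $D\ge\Delta-\varepsilon-6\eta m(\eta)$ on $[x_0,x_0+6\eta]$. The Cauchy law of scale $\eta$ gives mass more than $3/4$ to $[-3\eta,3\eta]$. Hence $D_\eta(x_0+3\eta)\ge\Delta/2-\varepsilon-6\eta m(\eta)$. The case $D(x_0)\le-\Delta+\varepsilon$ is symmetric. Let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
For (1) and (2) we use Lindeberg's replacement method, which was brought to noncommutative probability by Kargin \cite{Kar}. Approximating in $L^3$ by centered variables with the same variance, we may assume that the $a_k$ are bounded. Let the $k$-th vertex algebra contain both $a_k$ and $b_k=\sigma_ks_k$. Note that $\tau(|b_k|^3)\le2\sigma_k^3\le2\tau(|a_k|^3)$. Put
\[
W_j=\sum_{k\le j}a_k+\sum_{k>j}b_k,\qquad X_j=W_j-a_j=W_{j-1}-b_j.
\]
By Lemma~\ref{lem:SW}, the trace of a product of continuous functions of $X_j$ and at most two factors $a_j$ is unchanged when $a_j$ is replaced by $b_j$. The same lemma gives $\tau(xy)=\tau(x)\tau(y)$ when $x$ is a continuous function of $X_j$ and $y$ lies in the $j$-th algebra.

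\emph{Part (1).} Let $a\in\{a_j,b_j\}$. By Duhamel's formula, the value and the first two derivatives at $0$ of $\theta\mapsto\tau(e^{it(X_j+\theta a)})$ are the same for both choices. By H\"older's inequality, the third derivative is bounded by $|t|^3\tau(|a|^3)$. Taylor's formula and summation over $j$ give (1).

\emph{Part (2).} Let $\eta=3L^{1/3}$, $y=\im z\ge\eta$, $R=(z-X_j)^{-1}$ and $R_a=(z-X_j-a)^{-1}$. Then
\[
R_a=R+RaR+RaRaR+(Ra)^3R_a,
\]
and the first three terms have the same trace for $a=a_j$ and $a=b_j$. Since $|Ra|^2\le a^2/y^2$, operator monotonicity of the square root gives $|Ra|\le|a|/y$. Hence
\[
\|Ra\|_3^3\le y^{-1}\tau(aR^*Ra|a|)=y^{-1}\|R\|_2^2\,\tau(|a|^3).
\]
Next, $\|R_a-R\|_2=\|RaR_a\|_2\le\sigma_jy^{-1}\|R\|_2\le\|R\|_2/2$, because $\sigma_j\le L^{1/3}$. So $\|R\|_2^2\le4\|R_{a_j}\|_2^2\le4|G_{W_j}(z)|/y$. Altogether,
\[
|G_{W_j}(z)-G_{W_{j-1}}(z)|\le12\,y^{-3}\tau(|a_j|^3)\,|G_{W_j}(z)|.
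\]
Summing over $j$ and using $12L/y^3\le1/2$, we first get $\max_j|G_{W_j}(z)|\le2|G_Z(z)|$, and then $|G_S(z)-G_Z(z)|\le24Lm(\eta)/y^3$. Lemma~\ref{lem:smooth} gives $\dK(S,Z)\le C\eta m(\eta)$.

\emph{Part (3).} Let $J_k$ be the Jacobi matrix of the law of $a_k$, completed by zeros if it is finite. It acts on $\ell^2(\N_0)$, has norm $\|a_k\|$, and maps the first basis vector to $\sigma_k$ times the second. We realize $S$ as $\sum_k\iota_k(J_k)$ on $\ell^2(\mathbb M)$, in the vector state of $\Omega$.

The self-adjoint operator $\iota_k(J_k)-\sigma_ks_k$ has norm at most $3\|a_k\|$ and vanishes on $\ker l_k^*$. So it lies between $-3\|a_k\|l_kl_k^*$ and $3\|a_k\|l_kl_k^*$. The diagonal operator $\sum_kl_kl_k^*$ counts the letters that left-divide a word, and these letters form a clique. Hence $\|S-Z\|\le3\delta$. (The clique number also governs the Khintchine inequality of \cite{STY}.)

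Let $R_S$ and $R_Z$ be the resolvents at $z$, where $y=\im z\ge\eta:=3\delta$. The resolvent identity gives $\|R_S^*\Omega\|=\|R_S\Omega\|\le2\|R_Z\Omega\|$, and
\[
|G_S(z)-G_Z(z)|=|\langle(S-Z)R_Z\Omega,R_S^*\Omega\rangle|\le6\delta\|R_Z\Omega\|^2\le6\delta\min\Big\{\frac{m(\eta)}y,\frac1{y^2}\Big\}.
\]
Lemma~\ref{lem:smooth} completes the proof.\qed

\section{Examples}\label{sec:examples}

We begin with the law of rare events.

\begin{example}
Let $g_n\to w$ and let $p_1,\dots,p_n$ be $g_n$-independent projections of trace $t/n$. By Theorem~\ref{thm:main}, $\sum_kp_k$ converges to the image under $\Lambda_w$ of the Poisson law of parameter $t$. Its $p$-th moment is $\sum_{\pi\in P(p)}\rho(f_\pi,w)\,t^{|\pi|}$.
\end{example}

Among the stable limits, the Cauchy law does not depend on the graphon.

\begin{example}
The standard Cauchy law is fixed by every $\Lambda_w$.
\end{example}

\begin{proof}
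Let $a_1,\dots,a_n$ be $g$-independent Cauchy variables of scale $1/n$, and let $u_k=e^{ita_k/m}$ with $t>0$. Then $\tau(u_k^r)=\tau(u_k)^r$ for all $r\ge1$, so the free cumulants of $u_k$ of order at least two vanish. By Lemma~\ref{lem:SW}, $\tau((u_1\cdots u_n)^m)=e^{-t}$. The sum $S=\sum_ka_k$ is essentially self-adjoint on the intersection of the domains, so Trotter's formula gives $\tau(e^{itS})=e^{-t}$.
\end{proof}

The full Bercovici--Pata equivalence does hold for some graphons other than $0$ and $1$.

\begin{example}
Let $w$ be the limit of disjoint unions of $d$ cliques of equal size. Then $\Lambda_w(\nu)=(\nu^{*1/d})^{\boxplus d}$. This map is injective, because the Voiculescu transform linearizes $\boxplus$ and determines the law \cite{BV}. Hence $(\mu_n^{\boxplus g_n})$ converges if and only if $(\mu_n^{*n})$ does. For $d=2$, this graphon is the complement of the one in Theorem~\ref{thm:counter}.
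\end{example}

Finally, the inequality $\dK(S,Z)\le CL$ holds for edgeless graphs by \cite{MS}, and for complete graphs by the classical Berry--Esseen theorem. It fails for stars.

\begin{example}\label{ex:star}
In the setting of Theorem~\ref{thm:rate}, one can have $\dK(S,Z)\ge c\sqrt L$ with $L$ arbitrarily small, where $c>0$ is an absolute constant.
\end{example}

\begin{proof}
Let $0<\sigma\le1/2$. Place a symmetric variable with values $\pm\sigma$ at the center of a star, and semicircular variables of variance $(1-\sigma^2)/N$ at its $N$ leaves. For large $N$ we have $L\le2\sigma^3$. The sum $X$ over the leaves is semicircular on $[-r,r]$, where $r=2\sqrt{1-\sigma^2}$, and is classically independent of the center. Thus $S\le r+\sigma$. On the other hand, $Z=X+\sigma s$ with $s$ an independent standard semicircular variable, and
\[
\PP(Z>r+\sigma)\ge\PP(s>3/2)\,\PP(X>r-\sigma/2)\ge c'\sigma^{3/2}.\qedhere
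\]
\end{proof}

\end{document}
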